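\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{ass}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\W{\mathcal{W}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Fluctuations of spiking neurons under sharp conditions]{Fluctuations of mean field systems of spiking neurons under sharp regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ leaky neurons in mean field interaction. A neuron with potential $x$ spikes at rate $f(x)$, returns to $0$ and raises the other potentials by $h/N$. L\"ocherbach proved a functional central limit theorem for this system in a weighted Sobolev space of index $-4$, for convex increasing rates of class $C^6$ with polynomial growth. We prove that the fluctuations converge in every space of index $-k<-1/2$ as soon as $f$ and the compactly supported initial density have locally finite $q$-variation for some $q<2$. This covers all monotone rates, continuous or not, and needs no growth condition. The limit field is Gaussian if the zero of the limit drift spends no time at discontinuities of $f$. Both thresholds are sharp. In particular, we construct a continuous rate of finite $2$-variation and a $C^1$ initial density for which no deterministic centering makes the fluctuations tight. For $C^1$ rates we also treat arbitrary compactly supported initial laws.

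\textbf{AMS Classification 2020:} 60F17; 60G55; 60K35; 92B20
\end{abstract}
\maketitle

\section{Introduction}
This paper asks how much regularity a central limit theorem for a large network of spiking neurons needs. The state of a network of size $N$ is the vector $(X^{N,1}_t,\dots,X^{N,N}_t)\in\R_+^N$ of its membrane potentials. Neuron $i$ spikes at rate $f(X^{N,i}_t)$, where $f:\R_+\to\R_+$. The spike sends its potential to $0$ and adds $h/N$ to each of the others. Between spikes the potentials decay exponentially at rate $\alpha$. The constants $h$ and $\alpha$ are positive.

The law of large numbers for this system and close variants was established in \cite{DGLP}, \cite{FL} and \cite{RT}, and the limit equation is analysed in \cite{CTV}. The central limit theorem is due to L\"ocherbach \cite{L}. We know of no later weakening of its hypotheses.

\subsection{The model}
Let $\pi^i(ds,dz)$, $i\ge1$, be independent Poisson measures on $\R_+^2$ with Lebesgue intensity. Let $X_0^i$, $i\geq1$, be i.i.d.\ with law $g_0$ on $\R_+$ and independent of these measures. The finite system is
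\begin{multline}\label{eq:dyn}
X^{N,i}_t=X_0^i-\alpha\int_0^tX^{N,i}_sds+\frac hN\sum_{j\ne i}\int_{[0,t]\times\R_+}\one_{\{z\le f(X^{N,j}_{s-})\}}\pi^j(ds,dz)\\
-\int_{[0,t]\times\R_+}X^{N,i}_{s-}\one_{\{z\le f(X^{N,i}_{s-})\}}\pi^i(ds,dz),\qquad 1\le i\le N.
\end{multline}
Its limit, built from the same random inputs, is
\begin{equation}\label{eq:lim}
\bar X^i_t=X_0^i+\int_0^t(h\lambda_s-\alpha\bar X^i_s)ds-\int_{[0,t]\times\R_+}\bar X^i_{s-}\one_{\{z\le f(\bar X^i_{s-})\}}\pi^i(ds,dz),
\end{equation}
where $\lambda_s=\E f(\bar X^i_s)$ is required to be locally integrable. Let $g_t$ be the law of $\bar X^1_t$ and $\mu^N_t=N^{-1}\sum_i\delta_{X^{N,i}_t}$. For a fixed $n\ge1$ we study
$$\eta^N_t=\sqrt N(\mu^N_t-g_t),\qquad U^N_t=\big(\sqrt N(X^{N,i}_t-\bar X^i_t)\big)_{1\le i\le n}.$$

The main theorem of \cite{L} gives the convergence in law of $(U^N,\eta^N)$, with $\eta^N$ in a weighted Sobolev space of index $-4$. There $f$ is convex, increasing, positive on $(0,\infty)$ and of class $C^6$, with growth conditions on $f$ and its derivatives, and $g_0$ has a compactly supported $C^1$ density. Our hypothesis uses only the $q$-variation of a function $u$ on an interval $J$,
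$$v_q(u;J)=\sup\Big\{\Big(\sum_j|u(x_j)-u(x_{j-1})|^q\Big)^{1/q}:\ x_0<\dots<x_m\text{ in }J\Big\}.$$

\begin{ass}\label{ass}
The law $g_0$ has a compactly supported density, also denoted $g_0$. For some $q\in[1,2)$, both $f$ and $g_0$ have finite $q$-variation on bounded intervals.
\end{ass}

Every monotone rate is allowed, and so is every rate that is locally H\"older of exponent larger than $1/2$. Examples are sigmoids, threshold-linear rates, step functions and rates of arbitrarily fast growth. Under Assumption \ref{ass} we prove convergence for every Sobolev index $-k<-1/2$, and we show that neither $k=1/2$ nor $q=2$ is possible.

The proof in \cite{L} uses the Hilbertian method of \cite{FM}, as adapted to point processes in \cite{Ch}. In that method each use of the generator costs a derivative. We avoid this loss by following the random flow common to all neurons. In this frame a neuron moves only when it spikes, and the resets can be replaced by an inflow from a reservoir at negative potentials. The empirical measure is then an explicit functional of one real process, up to a noise term. We differentiate this functional by means of Young's inequality \cite{Y}.

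Several ingredients come from earlier work. The a priori bound is adapted from \cite{FL}. The limit density is computed along characteristics in \cite{DGLP}, and a scalar equation for the activity is central in \cite{CTV}. Removing a common shift by translation is customary for systems with common noise; see \cite{A} for a recent example. Deducing fluctuations from a deterministic solution map goes back to Tanaka \cite{T}. Dudley \cite{D} introduced $q$-variation norms for differentiating statistical functionals and proved that their unit balls are Donsker classes for $q<2$. Our tightness estimate is a dynamical version of that result.

\subsection{General notation}
We write $V_q$ for the space of functions on $\R$ with $\|u\|_{(q)}=\|u\|_\infty+v_q(u;\R)<\infty$. Its properties (V1)--(V4) are listed in the Appendix. Functions on $\R_+$ are extended by $0$ to $\R$. Elements of $C_c^\infty(\R_+)$ need not vanish at $0$. We identify a density with its measure and write $\nu(\psi)=\int\psi\,d\nu$. Constants $C$ never depend on $N$.

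\section{Main results}
\subsection{Weighted Sobolev spaces}
For real $k,p\ge0$, let $\W^{k,p}$ be the Hilbert space of functions $\psi$ such that $(1+x^2)^{-p/2}\psi$ belongs to the usual Sobolev space $H^k(\R_+)$. Let $\W^{-k,p}$ be its dual. For integer $k$ these are the spaces of \cite{L}, with equivalent norms.

\subsection{Weak convergence of the fluctuation process}
Put
$$R\varphi=\varphi(0)-\varphi,\qquad L_s\varphi(x)=(h\lambda_s-\alpha x)\varphi'(x)+f(x)R\varphi(x).$$
Let $\bar\eta_0$ be centered Gaussian with covariance $g_0(\varphi\psi)-g_0(\varphi)g_0(\psi)$. Let $W$ be a Gaussian white noise with intensity $f(x)g_s(dx)ds$, and $W_t(\varphi)$ its integral against $\one_{\{s\le t\}}\varphi(x)$. We take $\bar\eta_0$, $W$ and $(X^i_0,\pi^i)_{i\le n}$ independent. The limit system of \cite{L} is
\begin{align}
\bar\eta_t(\varphi)&=\bar\eta_0(\varphi)+\int_0^t\big[\bar\eta_s(L_s\varphi)+hg_s(\varphi')\bar\eta_s(f)\big]ds+W_t(R\varphi)+h\int_0^tg_s(\varphi')dW_s(1),\label{eq:eta}\\
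\bar U^i_t&=\int_0^t\big[h\bar\eta_s(f)-\alpha\bar U^i_s\big]ds+hW_t(1)-\int_{[0,t]\times\R_+}\bar U^i_{s-}\one_{\{z\le f(\bar X^i_{s-})\}}\pi^i(ds,dz),\label{eq:U}
\end{align}
for $\varphi\in C^\infty(\R_+)$ and $i\le n$.

Since $f$ is rough, we must define its product with $\bar\eta_s$. Fix a probability density $\zeta\in C_c^\infty((0,1))$ and write $u_\delta(x)=\int u(x+\delta z)\zeta(z)dz$. A weakly continuous family $(\eta_t)_{t\geq0}$ of linear forms on $C^\infty(\R_+)$ is \emph{admissible} if it has two properties:
\begin{itemize}
\item for each $T$ there are $K,C$ with $\sup_{t\le T}|\eta_t(\varphi)|\le C\|\varphi\one_{[0,K]}\|_{(q)}$ for all $\varphi$;
\item for almost every $t$, the limit $\eta_t(f\varphi):=\lim_{\delta\downarrow0}\eta_t(f_\delta\varphi)$ exists for all $\varphi$.
\end{itemize}

\begin{theorem}\label{th:main}
Under Assumption \ref{ass}, equations \eqref{eq:dyn} and \eqref{eq:lim} have unique strong solutions, and the following holds.

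(i) For all $k>1/2$ and $p\ge0$, $(U^N,\eta^N)$ converges in law in $D(\R_+,\R^n\times\W^{-k,p})$ to a process $(\bar U,\bar\eta)$, and $\bar\eta$ has continuous paths.

(ii) Suppose that
\begin{equation}\label{eq:C}
f\text{ is continuous at the point }h\lambda_t/\alpha\text{ for almost every }t,
\end{equation}
as is the case whenever $f$ is continuous. Then $\bar\eta$ is centered Gaussian and is the pathwise unique admissible solution of \eqref{eq:eta}, and $\bar U$ is the unique solution of \eqref{eq:U}.
\end{theorem}

The limit in (i) is given by \eqref{eq:a}--\eqref{eq:limit} below. Condition \eqref{eq:C} cannot be removed from (ii), see Remark \ref{rem:step}. For smoother rates the initial law needs no regularity.

\begin{theorem}\label{th:any}
Let $f\in C^1(\R_+,\R_+)$ and let $g_0$ be any compactly supported probability measure on $\R_+$. Then all conclusions of Theorem \ref{th:main} hold for $k>3/2$, with admissibility defined through the norm of $C^1([0,K])$.
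\end{theorem}

Our last result shows that Theorem \ref{th:main} is false for $q=2$, even for continuous rates and the initial laws of \cite{L}.

\begin{theorem}\label{th:counter}
For all $\alpha,h>0$ there are a bounded continuous rate $f$ of finite $2$-variation, a compactly supported density $g_0\in C^1(\R_+)$, a function $\varphi\in C_c^\infty(\R_+)$ and sequences $N_j\to\infty$, $t_j\to0$ such that, for every real sequence $(c_j)$,
$$\sqrt{N_j}\,\big|\mu^{N_j}_{t_j}(\varphi)-c_j\big|\longrightarrow\infty\quad\text{in probability}.$$
Hence no deterministic centering makes $\sqrt N\mu^N(\varphi)$ tight in $D([0,T],\R)$, for any $T>0$.
\end{theorem}

\begin{remark}
1. The range $k>1/2$ is optimal for every pair $(f,g_0)$ in Theorem \ref{th:main}. Indeed, $\eta^N_t$ is a sum of Dirac masses and a bounded function, so it is not in $\W^{-1/2,p}$. The limit also leaves this space. Take $\phi\in C_c^\infty((0,\infty))$ with $g_0(\phi^2)>0$. Then $\E|\bar\eta_0(\phi e^{i\xi\cdot})|^2\to g_0(\phi^2)$ as $|\xi|\to\infty$, so $\E\|\phi\bar\eta_0\|^2_{H^{-1/2}}=\infty$. By the Gaussian zero-one law and Fernique's theorem, this norm is almost surely infinite. The range $k>3/2$ in Theorem \ref{th:any} is optimal too, see Remark \ref{rem:dirac}.

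2. The threshold $q=2$ is sharp on the scale of $q$-variation. We do not decide the case of H\"older rates of exponent at most $1/2$, and we keep the compact support assumption of \cite{L}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:uniq} sets up the moving frame and proves the uniqueness statements. Section \ref{sec:dec} gives an exact formula for $\eta^N$, and Section \ref{sec:tight} controls its noise term. Theorems \ref{th:main} and \ref{th:any} are proved in Section \ref{sec:char}, and Theorem \ref{th:counter} in Section \ref{sec:crit}.

\section{Uniqueness of the limit equation}\label{sec:uniq}
\subsection{Preliminaries}
Replacing $X_t$ by $X_{t/\alpha}/h$ and $f$ by $f(h\,\cdot)/\alpha$, we assume from now on that $\alpha=h=1$. Our limits have no fixed times of discontinuity, so it suffices to work on an arbitrary interval $[0,T]$. Let $NZ^N_t$ be the total number of spikes up to time $t$. The next lemma is proved in the Appendix.

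\begin{lemma}\label{lem:apriori}
Let $f$ be locally bounded and $g_0$ compactly supported. Then \eqref{eq:dyn} has a unique strong solution. There are a constant $K\ge2$ and events $\Omega_N$ with $\P(\Omega_N)\to1$ on which $Z^N_T\le K$ and $X^{N,i}_t\le K$ for all $i\le N$, $t\le T$. They depend on $f$ only through $\sup_{[0,2]}f$. Every solution of \eqref{eq:lim} is bounded by $K$ on $[0,T]$.
\end{lemma}

Under Assumption \ref{ass} we may therefore replace $f$ by $f(\cdot\wedge(K+1))$ and suppose $f\in V_q$. Given $k>1/2$, fix $r\in(q,2)$ with $1/r<k$, and let $r'>2$ be its conjugate exponent. We write $\|\cdot\|=\|\cdot\|_{(r)}$ and denote the norm of the dual space $V_r^*$ by $\|\cdot\|_*$. A \emph{test function} is an element of $V_r$ that vanishes on $(-\infty,0)$.

The reservoir has density $1$ and rate $1$. We put
$$F=f+\one_{(-\infty,0)},\qquad\rho_0=g_0+\one_{(-\infty,0)},\qquad \nu_0=\rho_0\one_{\R_+}.$$
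Given a bounded measurable path $B:[0,T]\to\R$, we attach to the \emph{label} $y\in\R$ the potential $e^{-t}(y+B_t)$ at time $t$. For a function $u$ and a test function $\varphi$, define
\begin{gather*}
u^B_t(y)=u\big(e^{-t}(y+B_t)\big),\qquad S^B_{s,t}=\exp\Big(-\int_s^tF^B_\sigma d\sigma\Big),\\
\rho_t[B]=\rho_0S^B_{0,t},\qquad\Phi_t(B,\varphi)=\int_\R\varphi^B_t\,\rho_t[B]\,dy.
\end{gather*}
The last integrand has compact support. By (V1), the functions $F^B_t$, $S^B_{s,t}$ and $\rho_t[B]$ are bounded in $V_q$, uniformly in $B$ and $s\le t\le T$. Functions $u\in V_r$ have countably many discontinuities, so
\begin{equation}\label{eq:ae}
u^{B^j}_t\to u^B_t\ \text{ and }\ S^{B^j}_{s,t}\to S^B_{s,t}\ \text{ almost everywhere if }B^j\to B\text{ uniformly}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $w\in V_q$, $b\in\R$, $\Delta_bw=w(\cdot+b)-w$, and let $J$ be a compact interval.

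(a) For $u\in V_r$ we have $|\int_Ju\,\Delta_bw\,dy|\le C_r|b|\,\|u\|\,v_r(w;J+[-|b|,|b|])$.

(b) Let $(u^\eps)$ be bounded in $V_r$, and suppose that $u^\eps(y+\eps z)$ converges as $\eps\downarrow0$ for all $y,z$. Then $\eps^{-1}\int_Ju^\eps\Delta_{\eps b}w\,dy$ converges.
\end{lemma}

\begin{proof}
Let $b\neq0$. The function $\bar w=\int_0^1w(\cdot+\sigma b)d\sigma$ is Lipschitz with derivative $\Delta_bw/b$, and $v_r(\bar w;J)\le v_r(w;J+[-|b|,|b|])$. Thus (a) is Young's inequality (V3) for $\int_Ju\,d\bar w$. By (a) and (V2), it is enough to prove (b) for step functions $w$, and hence for $w=\one_{[y,\infty)}$. In that case the expression equals $\int_{-b}^0(\one_Ju^\eps)(y+\eps z)dz$, and dominated convergence applies.
\end{proof}

\begin{proposition}\label{prop:Phi}
Let $B,b$ be bounded measurable paths and $\varphi$ a test function. The following holds with $C$ independent of $B,b,\varphi$ and $t\le T$.

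(a) $|\Phi_t(B+b,\varphi)-\Phi_t(B,\varphi)|\le C\|\varphi\|\sup_{s\le t}|b_s|$.

(b) The limit $\Phi'_t(B;b,\varphi)=\lim_{\eps\downarrow0}\eps^{-1}[\Phi_t(B+\eps b,\varphi)-\Phi_t(B,\varphi)]$ exists. As a function of $b$ it satisfies the Lipschitz bound in (a).

(c) If $\varphi^B_t$ has compact support in an open interval $J$, then
$$|\Phi'_t(B;b,\varphi)|\le C\|b\|_\infty\|\varphi\|\Big(v_r(\rho_0;J)+\int_0^tv_r(F^B_s;J)ds\Big).$$
\end{proposition}

\begin{proof}
Note that $u^{B+b}_s=u^B_s(\cdot+b_s)$. Differentiating $s\mapsto\rho_s[B]S^{B+b}_{s,t}$ gives
$$\rho_t[B+b]-\rho_t[B]=-\int_0^t\rho_s[B]\,S^{B+b}_{s,t}\,\Delta_{b_s}F^B_s\,ds.$$
Therefore $\Phi_t(B+b,\varphi)-\Phi_t(B,\varphi)$ equals
$$\int\varphi^B_t\,\Delta_{-b_t}\rho_t[B]\,dy-\int_0^t\!\int\varphi^{B+b}_t\rho_s[B]\,S^{B+b}_{s,t}\,\Delta_{b_s}F^B_s\,dy\,ds,$$
and Lemma \ref{lem:shift}(a) gives (a).

Now replace $b$ by $\eps b$. At the point $y+\eps z$, the factor in front of $\Delta_{\eps b_s}F^B_s$ is
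$$\varphi^B_t\big(y+\eps(z+b_t)\big)\,\rho_s[B](y+\eps z)\exp\Big(-\int_s^tF^B_\sigma\big(y+\eps(z+b_\sigma)\big)d\sigma\Big).$$
It converges as $\eps\downarrow0$, because all the functions involved have one-sided limits. So does $\varphi^B_t(y+\eps z)$. Lemma \ref{lem:shift}(b) and dominated convergence in $s$ give (b). Finally, (c) follows from Lemma \ref{lem:shift}(a) and the bound $v_r(\rho_t[B];J)\le v_r(\rho_0;J)+\|\rho_0\|_\infty\int_0^tv_r(F^B_s;J)ds$.
\end{proof}

We next relate the reservoir to the resets. For a nondecreasing c\`adl\`ag path $B$ with $B_0=0$, put
$$\beta_t[B]=e^{-t}\one_{[-B_t,0)}+\int_0^te^{-s}\one_{[-B_s,0)}ds.$$
For $y\in[-B_t,0)$ this equals $e^{-s}$, where $s$ is the first time at which $B_s\ge-y$. In particular,
\begin{equation}\label{eq:birth}
\beta_t[B]=\int_0^t\lambda_s\delta_{-B_s}ds\qquad\text{if }B_t=\int_0^te^s\lambda_sds.
\end{equation}

\begin{lemma}\label{lem:res}
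Let $B$ be as above and let $(G_t)$ be a measurable family of signed measures, bounded in total variation. The equation $\nu_t=\nu_0+\beta_t[B]-\int_0^tF^B_s\nu_sds+G_t$ has exactly one solution bounded in total variation, namely
$$\nu_t=\one_{[-B_t,\infty)}\rho_t[B]+G_t-\int_0^tF^B_sS^B_{s,t}G_sds.$$
\end{lemma}

\begin{proof}
Uniqueness follows from Gronwall's lemma. The terms containing $G$ come from variation of constants, so we may take $G=0$. Put $\omega_t=e^{-t}\one_{(-\infty,-B_t)}$. Since $B$ is nondecreasing, $\one_{[-B_t,\infty)}\rho_t[B]=\rho_t[B]-\omega_t$. It remains to subtract the identities
\[
\rho_t[B]=\rho_0-\int_0^tF^B_s\rho_s[B]ds,\qquad\omega_t=\one_{(-\infty,0)}-\beta_t[B]-\int_0^tF^B_s\omega_sds.\qedhere
\]
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:wp}
Equation \eqref{eq:lim} has a unique strong solution. With $A_t=\int_0^te^s\lambda_sds$, we have $g_t(\varphi)=\Phi_t(A,\varphi)$. In particular, $g_t$ has a density which is bounded in $V_q$ for $t\le T$.
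\end{proposition}

\begin{proof}
Let $\lambda\ge0$ be any bounded measurable function, and define $A$ from it as in the statement. By Proposition \ref{prop:Phi}(a) and Picard iteration, the map $\lambda\mapsto(\Phi_t(A,f))_{t\le T}$ has exactly one fixed point.

Let $X$ solve \eqref{eq:lim} with the prescribed input $\lambda$. Its label $e^tX_t-A_t$ is constant between spikes and jumps to $-A_t$ at a spike. The law of the label is thus the unique solution, bounded in total variation, of
$$\nu_t=\nu_0+\int_0^t\nu_s(F^A_s)\,\delta_{-A_s}ds-\int_0^tF^A_s\nu_sds.$$
By \eqref{eq:birth} and Lemma \ref{lem:res}, $\tilde\nu_t=\one_{[-A_t,\infty)}\rho_t[A]$ is the unique solution of the same equation with the factor $\nu_s(F^A_s)$ replaced by $\lambda_s$. Hence $\nu_t(F^A_t)\equiv\lambda_t$ if and only if $\tilde\nu_t(F^A_t)\equiv\lambda_t$, and in that case $\nu=\tilde\nu$. The first condition says that $\lambda_t=\E f(X_t)$. The second says that $\lambda$ is the fixed point.
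\end{proof}

From now on $\lambda$ and $A$ refer to this solution.

\begin{theorem}\label{th:uniq}
Two admissible solutions of \eqref{eq:eta} with the same $\bar\eta_0$ and $W$ coincide almost surely.
\end{theorem}

\begin{proof}
We argue pathwise, and enlarge $K$ so that both solutions are supported in $[0,K]$ up to time $T$. Their difference $\tilde\eta$ solves \eqref{eq:eta} with zero noise and zero initial value. This holds almost surely for a countable dense set of $\varphi$, and then for all smooth $\varphi$ by continuity. The function
$$M(t)=\sup\{|\tilde\eta_t(\psi|_{\R_+})|:\ \psi\in C^\infty(\R),\ \|\psi\|_{(q)}\le1\}$$
is bounded and lower semicontinuous. For $\psi$ as in this supremum, put $\varphi_s(x)=\psi(e^sx-A_s)$. Then $\partial_s\varphi_s=(x-\lambda_s)\varphi_s'$ cancels the transport part of $L_s\varphi_s$, and Fubini's theorem gives
$$\tilde\eta_t(\varphi_t)=\int_0^t\big[\tilde\eta_s(fR\varphi_s)+g_s(\varphi_s')\tilde\eta_s(f)\big]ds.$$
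We have $\|\varphi_s\|_{(q)}\le1$ and $\|f_\delta\|_{(q)}\le\|f\|_{(q)}$. Moreover $|g_s(\varphi_s')|=|\int g_s\,d\varphi_s|\le C$ by (V3). The map $\psi\mapsto\varphi_t$ is a bijective isometry, so $M(t)\le C\int_0^tM(s)ds$. Thus $M=0$.
\end{proof}

\section{Decomposition of the fluctuations}\label{sec:dec}
Let $T_1<T_2<\dots$ be the spike times of the finite system. Put
$$A^N_t=\frac1N\sum_{T_j\le t}e^{T_j},\qquad a^N=\sqrt N(A^N-A),\qquad Y^i_t=e^tX^{N,i}_t-A^N_t.$$
The label $Y^i$ changes only when neuron $i$ spikes, and a spike at time $t$ sets it to $-A^N_t$. Let $\nu^N_t$ be the empirical measure of the labels. For a bounded measurable function $\psi=\psi_s(y)$, define the martingale
$$M^N_t(\psi)=\frac1{\sqrt N}\sum_{i=1}^N\int_{[0,t]\times\R_+}\psi_s(Y^i_{s-})\one_{\{z\le f(X^{N,i}_{s-})\}}\big(\pi^i(ds,dz)-ds\,dz\big).$$
Restricted to functions of $y$ alone, $M^N_t$ is a signed measure. Write $m^N$ for the martingale obtained from $\psi_s=e^s$. Then
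\begin{equation}\label{eq:aN}
a^N_t=m^N_t+\int_0^te^s\eta^N_s(f)ds.
\end{equation}
We collect the noise in the signed measures
\begin{gather*}
H^N_t=\sqrt N(\nu^N_0-\nu_0)-M^N_t,\qquad G^N_t=H^N_t+\sqrt N\Big(\frac1N\sum_{T_j\le t}\delta_{-A^N_{T_j}}-\beta_t[A^N]\Big),\\
\Gamma^N_t=G^N_t-\int_0^tF^{A^N}_sS^{A^N}_{s,t}G^N_sds.
\end{gather*}

\begin{proposition}\label{prop:dec}
We have $\nu^N_t=\one_{[-A^N_t,\infty)}\rho_t[A^N]+N^{-1/2}\Gamma^N_t$. For every test function $\varphi$,
\begin{equation}\label{eq:dec}
\eta^N_t(\varphi)=\Gamma^N_t(\varphi^{A^N}_t)+\sqrt N\big[\Phi_t(A+N^{-1/2}a^N,\varphi)-\Phi_t(A,\varphi)\big].
\end{equation}
If $\|\varphi\|\le1$, then
\begin{equation}\label{eq:bound}
\sup_{t\le T}\big(\|\Gamma^N_t\|_*+|a^N_t|+|\eta^N_t(\varphi)|\big)\le C\sup_{t\le T}\|G^N_t\|_*.
\end{equation}
\end{proposition}

\begin{proof}
The $j$-th spike creates the label $-A^N_{T_j}$ and removes the previous label of the spiking neuron. Compensating the removals yields
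$$\nu^N_t=\nu_0+\beta_t[A^N]-\int_0^tF^{A^N}_s\nu^N_sds+N^{-1/2}G^N_t.$$
Lemma \ref{lem:res} gives the formula for $\nu^N_t$. Testing it against $\varphi^{A^N}_t$ gives \eqref{eq:dec}. The bound on $\Gamma^N$ follows from (V1). Proposition \ref{prop:Phi}(a) then shows that
$$|\eta^N_t(\varphi)|\le C\|\varphi\|\Big(\sup_{s\le T}\|G^N_s\|_*+\sup_{s\le t}|a^N_s|\Big).$$
Insert this in \eqref{eq:aN} with $\varphi=f$ and apply Gronwall's lemma.
\end{proof}

\section{Tightness}\label{sec:tight}
We approximate $G^N$ by finite dimensional processes, uniformly in $N$. On $\Omega_N$ the measures $G^N_t$ and $H^N_t$ are carried by $[-K',K')$, where $K'=e^TK+1$. Let $\mathcal D_j$ be the partition of this interval into $2^j$ half-open intervals of equal length. Let $\Pi_j\psi$ equal the average of $\psi$ on each of them, and $0$ elsewhere. Write $H\Pi_j$ for the form $\psi\mapsto H(\Pi_j\psi)$, and put $j_N=\lfloor\log_2N\rfloor$.

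\begin{proposition}\label{prop:tight}
Let $\gamma=1/2-1/r'>0$. For $0\le j\le j_N$ there are random variables $D_{N,j}$ with $\E D_{N,j}\le C2^{-\gamma j}$ such that, on $\Omega_N$,
$$\sup_{t\le T}\|G^N_t-H^N_t\Pi_j\|_*\le D_{N,j}.$$
Moreover, $\sup_{t\le T}\|G^N_t\|_*$ is bounded in probability.
\end{proposition}

\begin{proof}
Let $\|\psi\|\le1$. The oscillations of $\psi$ on disjoint intervals $I$ satisfy $\sum_I\operatorname{osc}(\psi,I)^r\le1$.

{\bf Step 1.} On $[-A^N_{T_j},-A^N_{T_j-})$, for $T_j\le t$, the function $\beta_t[A^N]$ is constant with integral $1/N$. By H\"older's inequality, on $\Omega_N$,
$$|(G^N_t-H^N_t)(\psi)|\le N^{-1/2}(NZ^N_T)^{1/r'}\le CN^{-\gamma}.$$

{\bf Step 2.} Let $I\in\mathcal D_j$ with $j\le j_N$, so that $N|I|\ge1$. Let $n_I$ be the number of labels in $I$ that are present at time $0$ or created by time $T$. Created labels are at least $1/N$ apart, and initial labels have a bounded density. Hence $n_I$ is at most $N|I|+1$ plus a binomial variable of mean at most $CN|I|$. This gives $\E n_I^s\le C_s(N|I|)^s$ for all $s\ge1$.

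Each label is removed at most once, so the quadratic variation of $M^N(I)$ is at most $n_I/N$. We apply the Burkholder--Davis--Gundy inequality to $M^N(I)$ and Rosenthal's inequality to the initial term, and obtain
\begin{equation}\label{eq:mom}
\E\sup_{t\le T}|H^N_t(I)|^{r'}\le C|I|^{r'/2}.
\end{equation}
For $j\geq1$, the function $\Pi_j\psi-\Pi_{j-1}\psi$ is constant on $I$, and bounded there by the oscillation of $\psi$ on the parent of $I$. Therefore
\begin{equation}\label{eq:level}
\sup_{t\le T}\|H^N_t(\Pi_j-\Pi_{j-1})\|_*\le2\Big(\sum_{I\in\mathcal D_j}\sup_{t\le T}|H^N_t(I)|^{r'}\Big)^{1/r'}.
\end{equation}
By \eqref{eq:mom}, the right side has expectation at most $C2^{-\gamma j}$.

{\bf Step 3.} For $I\in\mathcal D_{j_N}$, the total variation of $H^N_t$ on $I$ is at most $CN^{-1/2}(1+n_I)$, because $f$ is bounded. Hence, on $\Omega_N$,
$$|H^N_t(\psi-\Pi_{j_N}\psi)|\le CN^{-1/2}\Big(\sum_{I\in\mathcal D_{j_N}}(1+n_I)^{r'}\Big)^{1/r'}.$$
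The right side has expectation at most $CN^{-\gamma}$. We define $D_{N,j}$ as the sum of this bound, the bound of Step 1, and the bounds \eqref{eq:level} for the levels $j+1,\dots,j_N$. The last assertion follows from the case $j=0$ and \eqref{eq:mom}.
\end{proof}

Together with \eqref{eq:bound}, this shows that $A^N\to A$ and $\mu^N(\varphi)\to g(\varphi)$ uniformly on $[0,T]$ in probability, for each test function $\varphi$.

\section{Characterization of the limit}\label{sec:char}
Let $\mathcal B$ be the closure of $L^1(\R)$ in $V_r^*$. It is a separable Banach space. By approximation and dominated convergence, each $G\in\mathcal B$ satisfies
\begin{equation}\label{eq:P}
G(u_j)\to0\quad\text{if }(u_j)\text{ is bounded in }V_r\text{ and }u_j\to0\text{ almost everywhere}.
\end{equation}
Let $M$ be a Gaussian white noise on $[0,T]\times\R$ with intensity $f^A_s\rho_s[A]\,dy\,ds$. Its image under $(s,y)\mapsto(s,e^{-s}(y+A_s))$ is the noise $W$. Let $G_0$ be centered Gaussian with covariance $\nu_0(\psi\tilde\psi)-\nu_0(\psi)\nu_0(\tilde\psi)$; it plays the role of $\bar\eta_0$. We take $G_0$, $M$ and $(X^i_0,\pi^i)_{i\le n}$ independent, and put
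$$G_t=G_0-M_t,\qquad m_t=\int_0^te^sdW_s(1).$$
Fix a countable set $\mathcal T\subset C_c^\infty(\R_+)$ that is dense in $C^\infty(\R_+)$. For $\varphi\in\mathcal T$ let
$$\psi^\varphi_s(y)=R\varphi\big(e^{-s}(y+A_s)_+\big)+g_s(\varphi').$$
Then $M(\psi^\varphi)$ is the martingale part of \eqref{eq:eta}. Finally, let $\bar Z=(\bar Z^i)_{i\le n}$ count the spikes of $\bar X^1,\dots,\bar X^n$.

\begin{proposition}\label{prop:noise}
The process $G$ has a version in $C([0,T],\mathcal B)$, and
$$\big(H^N\Pi_{j_N},\,m^N,\,(M^N(\psi^\varphi))_{\varphi\in\mathcal T},\,\bar Z\big)\longrightarrow\big(G,\,m,\,(M(\psi^\varphi))_{\varphi\in\mathcal T},\,\bar Z\big)$$
in law, in the product of the Skorokhod spaces.
\end{proposition}

\begin{proof}
Let $\psi_s,\tilde\psi_s$ be deterministic and bounded in $V_r$. By Proposition \ref{prop:dec}, Proposition \ref{prop:tight} and \eqref{eq:ae},
$$\langle M^N(\psi),M^N(\tilde\psi)\rangle_t=\int_0^t\nu^N_s(f^{A^N}_s\psi_s\tilde\psi_s)ds\longrightarrow\int_0^t\!\int f^A_s\psi_s\tilde\psi_s\,\rho_s[A]\,dy\,ds$$
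in probability. The jumps are bounded by $CN^{-1/2}$. These are the hypotheses of the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, so finitely many $M^N(\psi)$ converge jointly to the corresponding $M(\psi)$.

The terms $i\le n$ in $M^N$ are negligible. The remaining sum is still a martingale when $\pi^1,\dots,\pi^n$ are added to the initial $\sigma$-field. The preceding convergence therefore persists after conditioning on any sequence of initial events whose probabilities are bounded below. Hence $M^N$ is asymptotically independent of $(\sqrt N(\nu^N_0-\nu_0),\bar Z)$. The classical central limit theorem gives the convergence of the first of these two components to $G_0$ on finitely many functions, independently of $\bar Z$.

This proves the assertion with $H^N\Pi_j$ and $G\Pi_j$ as first components, for each fixed $j$. By \eqref{eq:level} and Fatou's lemma, $\E\sup_t\|G_t(\Pi_j-\Pi_{j-1})\|_*\le C2^{-\gamma j}$. So $G\Pi_j$ converges almost surely in $C([0,T],\mathcal B)$, and its limit is a version of $G$. Since the estimate \eqref{eq:level} is uniform in $N$, we can let $j\to\infty$.
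\end{proof}

We can now define the limit. Put
$$\Gamma_t(\psi)=G_t(\psi)-\int_0^tG_s(F^A_sS^A_{s,t}\psi)ds.$$
This form inherits property \eqref{eq:P}. By Proposition \ref{prop:Phi}(b) and Picard iteration, the equation
\begin{equation}\label{eq:a}
a_t=m_t+\int_0^te^s\big[\Gamma_s(f^A_s)+\Phi'_s(A;a,f)\big]ds
\end{equation}
has a unique continuous solution, and it is adapted to the noise. Let $\sigma^i_t$ be the last jump time of $\bar Z^i$ in $[0,t]$, or $0$ if there is none. For test functions $\varphi$, set
\begin{equation}\label{eq:limit}
\bar\eta_t(\varphi)=\Gamma_t(\varphi^A_t)+\Phi'_t(A;a,\varphi),\qquad\bar U^i_t=e^{-t}\big(a_t-a_{\sigma^i_t}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Well-posedness was shown in Lemma \ref{lem:apriori} and Proposition \ref{prop:wp}.

{\bf Step 1.} We record two facts about the finite system. Let $\varphi\in\mathcal T$. A spike from the potential $x$ at time $s$ changes $N\mu^N(\varphi)$ by $R\varphi(x)+\mu^N_{s-}(\varphi')+O(1/N)$. We compensate these jumps and subtract $g_t(\varphi)=g_0(\varphi)+\int_0^tg_s(L_s\varphi)ds$. This gives
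\begin{equation}\label{eq:ito}
\eta^N_t(\varphi)=\eta^N_0(\varphi)+\int_0^t\big[\eta^N_s(L_s\varphi)+\mu^N_s(\varphi')\eta^N_s(f)\big]ds+M^N_t(\psi^\varphi)+\mathcal E^N_t(\varphi).
\end{equation}
The error $\mathcal E^N(\varphi)$ consists of a term $O(N^{-1/2}Z^N_T)$ and a martingale. The bracket of the latter is at most
$$C\sup_{s\le T}\big(1\wedge|A^N_s-A_s|+|(\mu^N_s-g_s)(\varphi')|\big)^2.$$
By Doob's inequality, $\mathcal E^N(\varphi)\to0$ uniformly in probability.

Next, $\pi^i$ has finitely many atoms $(s,z)$ in $[0,T]\times[0,\|f\|_\infty]$. Since $g_s$ has a density, the compensation formula shows that almost surely, at each of them, $f$ is continuous at $\bar X^i_{s-}$ and $z\ne f(\bar X^i_{s-})$. As long as $X^{N,i}$ and $\bar X^i$ have had the same spikes,
\begin{equation}\label{eq:UN}
\sqrt N(X^{N,i}_t-\bar X^i_t)=e^{-t}\big(a^N_t-a^N_{\sigma^i_t}\big).
\end{equation}
By induction over the atoms, their spikes agree on $[0,T]$ once $\|A^N-A\|_\infty$ is below a positive random threshold that does not depend on $N$. Shrinking $\Omega_N$, we may assume that \eqref{eq:UN} holds on $\Omega_N$ for all $t\le T$ and $i\le n$.

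{\bf Step 2.} We use Skorokhod's representation in the following form \cite[Corollary 6.12]{K}: if measurable functions of random elements of a Borel space converge in law in a Polish space, then there are copies of these elements for which the convergence is almost sure. We may thus assume that the convergence in Proposition \ref{prop:noise} holds almost surely, together with $\one_{\Omega_N}\to1$, $D_{N,j_N}\to0$ and $\|\mathcal E^N(\varphi)\|_\infty\to0$ for $\varphi\in\mathcal T$. The copy of $\bar Z$ now depends on $N$, and we call it $\bar Z^N$.

Then $\sup_t\|G^N_t-G_t\|_*\to0$. The right side of \eqref{eq:bound} is therefore bounded, and $A^N\to A$ uniformly. By \eqref{eq:ae}, \eqref{eq:P} and Proposition \ref{prop:Phi}(b), the quantity
$$d^N_t(\varphi)=\Big|\Gamma^N_t(\varphi^{A^N}_t)+\sqrt N\big[\Phi_t(A+N^{-1/2}a,\varphi)-\Phi_t(A,\varphi)\big]-\bar\eta_t(\varphi)\Big|$$
tends to $0$ for every $t$ and every test function $\varphi$. It is bounded in $N$ and $t$. By \eqref{eq:dec} and Proposition \ref{prop:Phi}(a),
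$$|\eta^N_t(\varphi)-\bar\eta_t(\varphi)|\le d^N_t(\varphi)+C\|\varphi\|\sup_{s\le t}|a^N_s-a_s|.$$
We compare \eqref{eq:aN} with \eqref{eq:a} and apply Gronwall's lemma. This yields $a^N\to a$ uniformly, and then $\eta^N_t(\varphi)\to\bar\eta_t(\varphi)$ for all $t$ and $\varphi$. In particular, $\bar\eta_t$ is linear. For large $N$ and some finite random $C$,
\begin{equation}\label{eq:equi}
\sup_{t\le T}\big(|\eta^N_t(\varphi)|+|\bar\eta_t(\varphi)|\big)\le C\|\varphi\one_{[0,K]}\|.
\end{equation}

{\bf Step 3.} For $\varphi\in\mathcal T$, the functions $L_s\varphi$ are test functions of bounded norm. By dominated convergence, every term on the right of \eqref{eq:ito} converges uniformly in $t$. So $\eta^N(\varphi)\to\bar\eta(\varphi)$ uniformly, the limit is continuous, and \eqref{eq:eta} holds with all pairings defined by \eqref{eq:limit}.

By (V4), the map $\varphi\mapsto\varphi\one_{[0,K]}$ sends the unit ball of $\W^{k,p}$ to a relatively compact subset of $V_r$. This subset lies in the closure of the image of $\mathcal T$. With \eqref{eq:equi}, it follows that $\eta^N\to\bar\eta$ in $\W^{-k,p}$ uniformly on $[0,T]$, and that $\bar\eta$ is continuous in this space.

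Since $\bar Z^N\to\bar Z$, there are time changes converging to the identity that transform $\bar Z^N$ into $\bar Z$ for large $N$. By \eqref{eq:UN}, the same time changes make $(U^N,\eta^N)$ converge uniformly to $(\bar U,\bar\eta)$. This proves (i). Solving \eqref{eq:U} between spikes shows that $\bar U$ is its unique solution.

{\bf Step 4.} Assume \eqref{eq:C}. We show that, for almost every $t$,
\begin{equation}\label{eq:moll}
\bar\eta_t(f_\delta\varphi)\to\bar\eta_t(f\varphi)\quad\text{for all smooth }\varphi.
\end{equation}
Here and in this step, functions are multiplied by $\one_{[0,K]}$ before $\bar\eta_t$ is applied. Together with \eqref{eq:equi}, this will show that $\bar\eta$ is an admissible solution of \eqref{eq:eta}.

Write $x_t(y)=e^{-t}(y+A_t)$. Let $\Sigma$ be the set of $y$ such that either $\rho_0$ is discontinuous at $y$, or $F$ is discontinuous at $x_s(y)$ for a set of times $s\le T$ of positive measure. For fixed $x$, the sets $\{s:x_s(y)=x\}$, $y\in\R$, are disjoint. Hence $\Sigma$ is countable. Let $y\notin\Sigma$. By \eqref{eq:P}, Proposition \ref{prop:Phi}(c) and (V2),
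\begin{equation}\label{eq:nomass}
\bar\eta_t(\varphi_j)\to0\quad\text{if }\sup_j\|\varphi_j\|<\infty\text{ and the supports of }\varphi_j\text{ shrink to }x_t(y).
\end{equation}

The Lipschitz function $t\mapsto x_t(y)$ has derivative $\lambda_t-x_t(y)$. This derivative vanishes almost everywhere on each level set. By \eqref{eq:C}, the set $\{t:x_t(y)=x\}$ is therefore null for each $y$ and each discontinuity $x>0$ of $f$. So, for almost every $t$, the countable set $x_t(\Sigma)$ contains no positive discontinuity of $f$.

Fix such a $t$. By (V2), $f$ is a limit in $V_r$ of step functions $u$ with no positive discontinuity in $x_t(\Sigma)$. Mollification is a contraction of $V_r$, so it suffices to prove \eqref{eq:moll} for such $u$. For small $\delta$, the function $(u_\delta-u)\varphi\one_{[0,K]}$ is a multiple of $\one_{\{0\}}$ plus finitely many functions to which \eqref{eq:nomass} applies. Since $\bar\eta_t(\one_{\{0\}})=0$ by \eqref{eq:P} and \eqref{eq:limit}, we obtain \eqref{eq:moll}.

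{\bf Step 5.} Uniqueness is Theorem \ref{th:uniq}. Formulas \eqref{eq:a}--\eqref{eq:limit} express $\bar\eta$ as a measurable function $\mathcal S(\xi)$ of the Gaussian noise $\xi=(G_0,M)$. Let $\xi'$ be an independent copy and $c^2+c'^2=1$. Both $\mathcal S(c\xi+c'\xi')$ and $c\mathcal S(\xi)+c'\mathcal S(\xi')$ are admissible solutions driven by $c\xi+c'\xi'$, so they coincide. Every finite linear combination of the variables $\bar\eta_t(\varphi)$, with $\varphi$ smooth, is thus strictly $2$-stable, that is, centered Gaussian.
\end{proof}

\begin{remark}\label{rem:step}
Under \eqref{eq:C}, the variables $\bar U^i_t$ are centered. This can fail otherwise. Take $f=\one_{\R_+}+\one_{[1,\infty)}$ and $g_0=\one_{[0,1)}$. Then $\lambda\equiv1$ and $\rho_t[A]=e^{-t}\one_{(-\infty,1)}$. The form $\bar\eta_t$ vanishes on $\one_{\R_+}$, and $\Gamma_t$ vanishes on $\one_{[1,\infty)}$. The substitution $y=1-\eps z$ in $\Phi_t(A+\eps a,\one_{[1,\infty)})$ gives
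$$\bar\eta_t(f)=e^{-t}\int_0^{(a_t)_+}\exp\Big(-\int_0^t\one_{\{a_s\ge z\}}ds\Big)dz\ \ge0.$$
So $a\ge m$, and $\bar\eta_t(f)>0$ whenever $m_t>0$. Since $\sigma^i$ is independent of the noise, $\E\bar U^i_t>0$ for all $t>0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:any}]
Modify $f$ beyond $K+1$ so that it is $C^1$ and eventually constant. Let $Q$ be nondecreasing, equal to the identity on $(-\infty,0)$ and to the quantile function of $g_0$ on $[0,1)$. Write $X^i_0=Q(Y^i_0)$ with $Y^i_0$ i.i.d.\ uniform on $(0,1)$.

We take the $Y^i_0$ as initial labels and put $\rho_0=\one_{(-\infty,1)}$. The potential attached to the label $y$ is now $e^{-t}(Q(y)+B_t)$, and we change the definitions of $u^B_t$, $\psi^\varphi$ and $W$ accordingly. We still have $\|u^B_t\|\le\|u\|$. Property \eqref{eq:ae} holds for nonnegative paths if $u$ is continuous on $\R_+$ and on $(-\infty,0)$. The initial labels have a bounded density, and the created labels are unchanged.

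Split $\Phi_t$ into the integrals over $y<0$ and $y\ge0$. Parts (a) and (b) of Proposition \ref{prop:Phi} apply to the first integral, which is the former $\Phi_t$ with $g_0$ replaced by $0$. For $B\ge0$, the second integral is
$$\int\varphi\big(e^{-t}(x+B_t)\big)\exp\Big(-\int_0^tf\big(e^{-s}(x+B_s)\big)ds\Big)g_0(dx).$$
We define it for all $B$ by this formula, using $C^1$ extensions of $f$ and $\varphi$. Then (a) and (b) hold for test functions $\varphi\in C^1(\R_+)$, with $\|\varphi\|+\|\varphi'\|_\infty$ in place of $\|\varphi\|$.

With these test functions and this norm, the proofs of the first two assertions of Proposition \ref{prop:wp}, of Propositions \ref{prop:dec}--\ref{prop:noise}, and of Steps 1--3 above carry over. In Step 1 no density is needed, because $f$ is continuous. In \eqref{eq:equi} and Step 3 we replace $\one_{[0,K]}$ by a smooth cutoff, and we use the compact embedding of $H^k$ in $C^1$ on bounded intervals for $k>3/2$. Step 4 is immediate, since $f_\delta\to f$ in $C^1(\R_+)$. The proof of Theorem \ref{th:uniq} works with the norm of $C^1_b(\R)$, which the map $\psi\mapsto\varphi_t$ distorts by a factor at most $e^T$. Step 5 is unchanged.
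\end{proof}

\begin{remark}\label{rem:dirac}
Let $g_0=\delta_x$ with $x>0$ and $f(x)>0$. By \eqref{eq:limit}, near the point $e^{-t}(x+A_t)$ the distribution $\bar\eta_t$ is a combination of the Dirac mass and its derivative. The coefficient of the derivative is a nonzero multiple of $a_t$. Since $a$ has nonzero quadratic variation, $\bar\eta$ does not take its values in $\W^{-3/2,p}$.
\end{remark}

\section{The critical case $q=2$}\label{sec:crit}
We perturb $f$ repeatedly, by functions that are small in $V_2$ but make the limit variance large. Each perturbation has two parts. We adjust the activity so that a thin layer of neurons rests first on one part and then on the other. The first part leaves a pattern in the density of the layer, and this pattern makes the later firing very sensitive to shifts.

Call a pair $(f,g_0)$ \emph{balanced} if it satisfies the following conditions.
\begin{itemize}
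\item[(B1)] The rate $f$ is continuous, eventually constant, zero on $[0,\frac14]$ and $C^\infty$ on $[\frac14,\infty)$. It is affine with positive slope on $[\frac14,\frac13]$ and equals a constant $c>0$ near $1$.
\item[(B2)] The probability density $g_0\in C^1(\R_+)$ is compactly supported, and $C^\infty$ on $[0,\frac14]$ and on $[\frac14,\infty)$. It is positive on $[0,\frac13]$, satisfies $g_0'>\frac12$ on $[0,\frac14]$, and equals a constant $\varrho>0$ near $1$.
\item[(B3)] $\lambda_t=1$ for all $t$ near $0$.
\end{itemize}
Both parts of Theorem \ref{th:main} apply to balanced pairs.

\begin{lemma}\label{lem:bal}
Balanced pairs exist.
\end{lemma}

\begin{proof}
Let $f=c\,\omega$, where $\omega$ satisfies (B1) and equals $1$ on $[\frac12,\infty)$. On $[0,\frac12]$ put
$$g_*(x)=\frac1{1-x}\exp\Big(-\int_0^x\frac{f(z)}{1-z}dz\Big).$$
The quantity $\int_0^{1/2}g_*+g_*(\frac12)/(2c)$ tends to $\infty$ as $c\to0$, and to $\log(4/3)<1$ as $c\to\infty$. Choose $c$ so that it equals $1$. Extend $g_*$ to a density $g_0$ satisfying (B2), with mass $g_*(\frac12)/(2c)$ on $(\frac12,\infty)$.

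For the input $\lambda\equiv1$, the measure $\Phi_t(A,\cdot)$ solves $\partial_tg+\partial_x((1-x)g)=-fg$ with boundary value $1$ at $x=0$. It therefore remains equal to $g_*$ on $[0,\frac12]$. Its mass on $(\frac12,\infty)$ is constant, since the inflow $g_*(\frac12)/2$ equals $c$ times that mass. Hence $\Phi_t(A,f)=\int_0^{1/2}fg_*+g_*(\frac12)/2=1$, and $\lambda\equiv1$ is the fixed point of Proposition \ref{prop:wp}.
\end{proof}

Fix $\varphi\in C_c^\infty((\frac18,\frac14))$ with $\varphi\ge0$ and $\int\varphi=1$.

\begin{proposition}\label{prop:pert}
Let $(f,g_0)$ be balanced and $0<\eps\le1$. There are a balanced pair $(\tilde f,\tilde g_0)$ and a time $T\le\eps$ such that
$$\|\tilde f-f\|_{(2)}+\|\tilde g_0-g_0\|_{C^1}\le\eps,\qquad\tilde g_0=g_0\text{ on }[\tfrac13,\infty),$$
and the limit field of $(\tilde f,\tilde g_0)$ satisfies $\operatorname{Var}\bar\eta_T(\varphi)\ge1/\eps$.
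\end{proposition}

\begin{proof}
Choose $T=5\tau\le\min(\eps,\frac1{20})$ such that $c\tau\le\frac18$ and $\lambda=1$ on $[0,T]$. Put $t_0=4\tau$. The construction has four parameters, which are chosen in this order: $\theta$ small, $d$ large, $l$ large, $\delta$ small.

{\bf Step 1. The new rate.} We use a lacunary series, as in Young's example \cite{Y} of a divergent integral at the critical exponent. Let
$$P(w)=\theta\sum_{j=1}^d2^{-j/2}\big(w^{2^j}-1\big),\qquad|w|\le1.$$
We have
$$|P(e^{is})-P(e^{is'})|\le\theta\sum_j2^{-j/2}\min(2,2^j|s-s'|)\le C\theta|s-s'|^{1/2},$$
with $C$ independent of $d$. On the other hand, $\iint_{|w|<1}|P'|^2=\pi\theta^2d$.

Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac13]$ and to $2\pi$ on $[\frac23,\infty)$. Define real functions by $\Psi_1+i\Psi_2=P(e^{-i\vartheta})$, and put
$$\psi(x)=\Psi_1\big((x-1)_+^{1/l}\big)+\Psi_2\big((x-2)_+^{1/l}\big),\qquad\tilde f(x)=f(x)+\psi\Big(\frac{x-1}\delta\Big).$$
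The two terms of $\psi$ are smooth. They have compact supports in $(1,2)$ and $(2,3)$, which shrink to the points $1$ and $2$ as $l\to\infty$. By (V1), $\|\psi\|_{(2)}\le C\theta$ uniformly in $d$ and $l$. Fix $\theta$ so that $\|\psi\|_{(2)}\le\eps/2$ and $|P|\le\min(c,1)$ on the unit disc. For small $\delta$, the rate $\tilde f$ is nonnegative and satisfies (B1).

Let $\chi\in C^\infty([0,T])$ equal $0$ on $[0,\tau]$, $1$ on $[2\tau,3\tau]$ and $2$ on $[t_0,T]$, and let it increase strictly in between. The activity we aim at is
$$\tilde\lambda=1+\delta(\chi+\chi'),\qquad A_t=\int_0^te^s\tilde\lambda_sds=e^t\big(1+\delta\chi(t)\big)-1.$$
For small $\delta$ we have $1\le\tilde\lambda\le2$, and so $e^{-t}A_t\le\frac1{10}$. The label $1+\delta z$ has potential $1+\delta(\chi(t)+e^{-t}z)$. Accordingly we write
$$\psi_t(z)=\psi\big(\chi(t)+e^{-t}z\big),\qquad\ell_t=\int_0^t\psi_sds.$$

{\bf Step 2. The new initial density.} Let $\mathcal R_t=\tilde f^A_t\exp(-\int_0^t\tilde f^A_sds)$. This function vanishes on labels smaller than $\frac18$. By the proof of Proposition \ref{prop:wp}, a probability density $g_0+u$ produces the activity $\tilde\lambda$ on $[0,T]$ if
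\begin{equation}\label{eq:control}
\int u\,\mathcal R_t\,dy=D(t):=\tilde\lambda_t-\int g_0\mathcal R_t\,dy,\qquad t\le T.
\end{equation}

The label $y_s=e^s/4-A_s$ reaches the potential $\frac14$ at time $s$. We have $\dot y_s<0$ and $y_T>\frac18$. For any continuous $u$,
$$\int_0^{1/4}u\,\mathcal R_t\,dy=\int_0^t\mathcal K(t,s)u(y_s)ds,\qquad\mathcal K(t,s)=|\dot y_s|\,\mathcal R_t(y_s).$$
The kernel $\mathcal K$ is smooth in $(t,s,\delta)$ for $s\le t$ and small $\delta\geq0$. It satisfies
$$\mathcal K(t,t)=0,\qquad\partial_1\mathcal K(t,t)=|\dot y_t|\,f'(\tfrac14+)\,(\tilde\lambda_t-\tfrac14)>0.$$

Suppose for a moment that $\tilde f$ is replaced by $f$ in $\mathcal R_t$. Splitting $\int g_0\mathcal R_t$ at $y=\frac14$ shows that it is smooth in $(t,\delta)$, and it equals $1$ at $\delta=0$. Restoring $\tilde f$ adds, for small $\delta$,
$$\delta\varrho e^{-ct}\int\big[(c+\psi_t)e^{-\ell_t}-c\big]dz,$$
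which is $\delta$ times a fixed smooth function of $t$. Thus $D$ is smooth and $\|D\|_{C^3}=O(\delta)$.

We solve \eqref{eq:control} in two stages. For $y\in(\frac14,\frac13)$ we have $\partial_t^j\mathcal R_t(y)|_{t=0}=\mathcal L^jf(y)$, where $\mathcal L\phi=(1-y)\phi'-f\phi$. This is a polynomial of degree exactly $j+1$. The polynomials for $j=0,\dots,3$ are linearly independent. Hence there is $u_1=O(\delta)$, in a fixed four dimensional subspace of $C_c^\infty((\frac14,\frac13))$, such that $D_1(t)=D(t)-\int u_1\mathcal R_t\,dy$ vanishes at $0$ together with its first three derivatives. We still have $\|D_1\|_{C^3}=O(\delta)$.

Next, the Volterra equation of the second kind
$$\partial_1\mathcal K(t,t)\,w(t)+\int_0^t\partial_1^2\mathcal K(t,s)\,w(s)ds=D_1''(t)$$
has a smooth solution, with $\|w\|_{C^1}=O(\delta)$ and $w(0)=w'(0)=0$. Integrating twice gives $\int_0^t\mathcal K(t,s)w(s)ds=D_1(t)$. Put $u_2(y_s)=w(s)$ for $s\le T$, and $u_2=0$ on $[\frac14,\infty)$. Extend $u_2$ smoothly to $[0,y_T]$ with $C^1$ norm $O(\delta)$. The values there do not affect \eqref{eq:control}. Adding a multiple of a fixed bump supported in $(0,\frac18)$, we can therefore arrange that $\int(u_1+u_2)=0$.

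For small $\delta$, the density $\tilde g_0=g_0+u_1+u_2$ satisfies (B2) and is within $\eps/2$ of $g_0$ in $C^1$. The activity of $(\tilde f,\tilde g_0)$ is $\tilde\lambda$ on $[0,T]$, so (B3) holds as well.

{\bf Step 3. The linearized equation.} All limit objects now refer to $(\tilde f,\tilde g_0)$. Since $\tilde f$ is Lipschitz and the labels contributing to $\Phi_t(\cdot,\tilde f)$ stay away from the reservoir, we can differentiate under the integral sign. With $\rho_t=\rho_t[A]$, this gives
$$\Phi'_t(A;a,\tilde f)=\kappa(t)a_t-\int_0^t\kappa(t,s)a_sds,$$
where
$$\kappa(t)=\int\rho_t\,\partial_y\tilde f^A_t\,dy,\qquad\kappa(t,s)=\int\rho_t\tilde f^A_t\,\partial_y\tilde f^A_s\,dy.$$
The contribution of $f'$ to these integrals is bounded by a constant depending only on $(f,g_0)$. In the contribution of $\psi'$ we substitute $y=1+\delta z$. For small $\delta$ we find
$$\kappa(t)=\varrho e^{-ct}I(t)+O(1),\qquad\kappa(t,s)=\varrho e^{-ct}I(t,s)+O(1),$$
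with $O(1)$ uniform in $d,l,\delta$, and
$$I(t)=\int e^{-\ell_t}\psi_t'\,dz,\qquad I(t,s)=\int(c+\psi_t)e^{-\ell_t}\psi_s'\,dz.$$

We let $l\to\infty$, for $t_0\le s\le t\le T$. Parametrize the two pieces of the support of $\psi_s$ by $z=e^s(j-2+\xi^l)$, where $j=1,2$ and $\xi\in[\frac13,\frac23]$. Then $\psi_s'(z)dz=\Psi_j'(\xi)d\xi$ and
$$\psi_\sigma(z)=\psi\big(\chi(\sigma)+e^{s-\sigma}(j-2+\xi^l)\big).$$
For $j=1$, the argument tends to $\chi(\sigma)-e^{s-\sigma}$. This is less than $2$, increases strictly in $\sigma$, and equals $1$ at $\sigma=s$. So $\psi_\sigma(z)\to0$ for $\sigma\ne s$. For $j=2$, $\psi_\sigma(z)$ tends to $\Psi_1(\xi)$ if $\sigma\in[2\tau,3\tau]$, to $\Psi_2(\xi)$ if $\sigma\geq t_0$, and to $0$ otherwise.

Since $\int\Psi_1'=0$, the piece $j=1$ contributes nothing in the limit. By dominated convergence, for $s<t$,
$$I(t)\to I_\infty(t)=\int e^{-\tau\Psi_1-(t-t_0)\Psi_2}d\Psi_2,\qquad I(t,s)\to J_\infty(t)=\int(c+\Psi_2)e^{-\tau\Psi_1-(t-t_0)\Psi_2}d\Psi_2.$$
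The same argument applies along any sequence $t_l\to t$. Hence $I(t)$ and $\int_{t_0}^t|I(t,s)|ds$ converge uniformly on $[t_0,T]$.

The curve $(\Psi_1,\Psi_2)$ is the image under $P$ of the clockwise unit circle. Stokes' formula gives
$$I_\infty(t)=\tau\iint_{|w|<1}e^{-\tau\operatorname{Re}P-(t-t_0)\operatorname{Im}P}\,|P'|^2\ \ge\ e^{-1}\tau\pi\theta^2d.$$
The same formula holds for $J_\infty(t)$ with the additional factor $c+\operatorname{Im}P\in[0,2c]$. Thus $\tau|J_\infty(t)|\le I_\infty(t)/4$. Given any $\Lambda>0$, we can therefore choose $d$, then $l$, then $\delta$, so that
\begin{equation}\label{eq:unstable}
\kappa(t)\ge\Lambda\quad\text{and}\quad\int_{t_0}^t|\kappa(t,s)|ds\le\frac{\kappa(t)}2\qquad\text{for }t\in[t_0,T].
\end{equation}

{\bf Step 4. The variance.} For deterministic $\phi$ we have $\E G_t(\phi)^2\le(1+2T)\|\phi\|_\infty^2$. Hence $\Gamma_t(\tilde f^A_t)$ and $\Gamma_t(\varphi^A_t)$ are bounded in $L^2$ by a constant $C_0$ independent of $d,l,\delta$.

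Let $\hat a_t$ be $a_t$ minus its conditional expectation given the noise up to time $t_0$. Define $\hat\Gamma_t$ in the same way from $\Gamma_t(\tilde f^A_t)$. Then $\hat a=0$ on $[0,t_0]$, and for $t\geq t_0$ equation \eqref{eq:a} gives
$$d\hat a_t=dm_t+e^t\Big[\kappa(t)\hat a_t-\int_{t_0}^t\kappa(t,s)\hat a_sds+\hat\Gamma_t\Big]dt,\qquad d\langle m\rangle_t=e^{2t}\tilde\lambda_tdt.$$
The function $\Theta(t)=\E\hat a_t^2$ is $C^1$ on $[t_0,T]$. Suppose that $\Theta(t)=\max_{[t_0,t]}\Theta$. By It\^o's formula and \eqref{eq:unstable}, for large $\Lambda$,
$$\Theta'(t)\ge1+e^t\big(\Lambda\Theta(t)-2C_0\sqrt{\Theta(t)}\big)\ge\tfrac12\big(1+\Lambda\Theta(t)\big).$$
So $\Theta'$ has no first zero, and this inequality holds on all of $[t_0,T]$. Consequently
$$\operatorname{Var}a_T\ge\Theta(T)\ge(e^{\Lambda\tau/2}-1)/\Lambda.$$

Finally, the labels in the support of $\varphi^A_T$ are positive. Their potentials stay in $(0,\frac14)$ up to time $T$, and $\tilde f$ vanishes there. Therefore
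$$\bar\eta_T(\varphi)=\Gamma_T(\varphi^A_T)-a_T\int\tilde g_0'\,\varphi^A_T\,dy,$$
and the last integral is at least $\frac12$ by (B2). Taking $\Lambda$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Start from the pair of Lemma \ref{lem:bal}. Apply Proposition \ref{prop:pert} repeatedly, with parameters $\eps_j\le j^{-4}$, to obtain balanced pairs $(f^{(j)},g_0^{(j)})$ and times $t_j\le\eps_j$. For the $j$-th pair, $\eta^N_{t_j}(\varphi)$ converges in law to a Gaussian variable of variance at least $j^4$. The distribution functions converge uniformly, so there is $N_j\ge j$ for which
\begin{equation}\label{eq:spread}
\sup_{x\in\R}\P\big(\sqrt{N_j}\,|\mu^{N_j}_{t_j}(\varphi)-x|\le j\big)\le1/j.
\end{equation}
Once $N_j$ is chosen, we also require $\eps_{j+1}\le\frac12\min\big(\eps_j,1/(jN_j)\big)$.

The pairs converge in $V_2\times C^1$ to a pair $(f,g_0)$ with the stated regularity, and
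$$\|f-f^{(j)}\|_\infty+\|g_0-g_0^{(j)}\|_{L^1}\le1/(jN_j).$$
Consider the systems of size $N_j$ for these two pairs. Drive them by the same Poisson measures and couple their initial values maximally. They then differ before time $1$ with probability at most $1/j$. Hence \eqref{eq:spread} holds for $(f,g_0)$ with $2/j$ on the right side, which proves the theorem.
\end{proof}

\section{Appendix}
\subsection{Useful results on functions of finite variation}
Let $1\le q<r$. A general reference is \cite[Chapter 3]{DN}.

\smallskip\noindent(V1) The space $V_q$ is a Banach algebra, and $\|u\|_{(r)}\le\|u\|_{(q)}$. Its elements have one-sided limits everywhere, also at $\pm\infty$, and countably many discontinuities. A monotone change of variable does not increase the norm. We have $v_q(\int u_sds;J)\le\int v_q(u_s;J)ds$ and $v_q(\phi\circ u;J)\le\operatorname{Lip}(\phi)v_q(u;J)$.

\smallskip\noindent(V2) From the definition,
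$$v_r(u;J)^r\le\operatorname{osc}(u,J)^{r-q}\,v_q(u;J)^q.$$
This has two consequences for $u\in V_q$. First, $v_r(u;[y-\delta,y+\delta])\to0$ as $\delta\to0$ at each continuity point $y$. Second, $u$ is a limit in $V_r$ of step functions, that is, of finite linear combinations of indicators of intervals and points. Their discontinuities can be taken in the union of those of $u$ and any prescribed dense set. To see this, cut $\R$ at finitely many such points so that $u$ oscillates by at most $\eps$ on each remaining open interval. On each of these intervals replace $u$ by one of its values there. This does not increase the $q$-variation, and the inequality above applies to the difference.

\smallskip\noindent(V3) {\bf Love--Young inequality} \cite{Y}. Let $q<2$ and let $u,w$ have finite $q$-variation on a compact interval $J$, with $w$ continuous. Then the Stieltjes integral exists and
$$\Big|\int_Ju\,dw\Big|\le C_q\Big(\sup_J|u|+v_q(u;J)\Big)v_q(w;J).$$

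\smallskip\noindent(V4) {\bf Variation embedding} \cite{FV}. For $1<r<2$ and a compact interval $J$, we have $\|\varphi\one_J\|_{(r)}\le C\|\varphi\|_{H^{1/r}(J)}$. By Rellich's theorem, $\varphi\mapsto\varphi\one_J$ is compact from $H^k(J)$ to $V_r$ for $k>1/r$.

\subsection{Proof of Lemma \ref{lem:apriori}}
We follow the argument of \cite{FL}, also used in \cite{L}; it does not need monotonicity of $f$. Let $g_0$ be carried by $[0,c_0]$. Put $f^*=\sup_{[0,2]}f$ and $P_N=\sum_{i\le N}\pi^i([0,T]\times[0,f^*])$.

Construct the finite system spike by spike. A spike from the potential $x$ changes the sum of the potentials by at most $1-x\le2\cdot\one_{\{x\le2\}}-1$. This sum is nonnegative and does not increase between spikes. Hence, for $t\le T$,
$$Z^N_t\le c_0+2P_N/N,\qquad X^{N,i}_t\le c_0+Z^N_t.$$
This excludes explosion. We take $\Omega_N=\{2P_N\le N(2f^*T+1)\}$ and $K=2c_0+2f^*T+2$. The law of large numbers gives $\P(\Omega_N)\to1$.

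A solution of \eqref{eq:lim} satisfies $\bar X^i_t\le c_0+\int_0^t\lambda_sds$. Taking expectations in \eqref{eq:lim} and using the same bound on $1-x$ gives $\int_0^T\lambda_sds\le c_0+2f^*T$. \qed

\end{document}
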